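# Compact Substructural Logic: Distributivity, Interpolation, and Beth Definability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compact logic **CL** is the substructural logic without exchange in which both implications are recovered from fusion and the two inverse operations. Its algebraic models are the lattice-ordered pregroups. We prove that every lattice-ordered pregroup is distributive, answering a question left open by Galatos and Jipsen. It follows that **CL** is decidable and is complete for a single algebra of maps on the integers. We then settle Craig interpolation for all axiomatic extensions of **CL**: exactly one consistent extension has it, namely the logic of lattice-ordered groups. Deductive interpolation, amalgamation, and projective Beth definability fail in every extension having a model that is not a group. Finally, one additional constant conservatively restores Craig interpolation to **CL**, and noncommutative Łukasiewicz logic also has Craig interpolation.

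## 1. Introduction

This paper studies compact logic **CL**, whose algebraic models are the lattice-ordered pregroups, or *ℓ-pregroups*. Our point of departure is the work of Fussner and Galatos [5] on semiconic idempotent logic. They study interpolation and Beth definability without exchange through the inverses $x^r=x\backslash 1$ and $x^\ell=1/x$, which determine both residuals in their totally ordered models. Compact logic is another setting where the inverses determine the residuals, now by $x\backslash y=x^ry$ and $y/x=yx^\ell$. We obtain two main results. First, we solve the basic structural problem for this setting by proving that all ℓ-pregroups are distributive. Second, we give an analogue of Maksimova's classification [18] of superintuitionistic logics with Craig interpolation. Only one consistent logic survives, and it lacks exchange.

Pregroups were introduced by Lambek [17] in categorial grammar, and ℓ-pregroups generalize lattice-ordered groups (ℓ-groups). The lattice of an ℓ-group is always distributive, but the classical proof needs $x^rx=1$. Galatos and Jipsen [9] proved distributivity for periodic ℓ-pregroups. Galatos, Jipsen, Kinyon, and Přenosil [10] proved that every ℓ-pregroup is semidistributive. Both papers leave the general question open, and we know of no earlier solution. The representation and decidability theorems of Galatos and Horčík [8] and of Galatos and Gallardo [7] therefore carry distributivity as a hypothesis. We show that it is redundant.

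Interpolation without exchange has recently seen results in both directions. Continuum many semilinear idempotent logics without exchange have deductive interpolation [6], while residuated lattices lack the amalgamation property [16]; see [4] for a survey. Pierce [20] showed that amalgamation holds for abelian ℓ-groups and fails for ℓ-groups. For Craig interpolation we find the reverse: it holds for ℓ-groups and fails in all their nontrivial proper subvarieties. We do not classify deductive interpolation or projective Beth definability among varieties of ℓ-groups, but we show that neither occurs anywhere else above **CL**.

**Outline of the paper.** In Section 2 we introduce **CL** and the logical properties under study. In Section 3 we prove distributivity (Theorem 3.2), draw its consequences, and show that the successor map of the integers is definable in a suitable model of every variety not consisting of ℓ-groups. In Section 4 we first establish the failures of interpolation and definability, then prove the positive results by merging actions on chains. We conclude with the classification (Theorem 4.7).

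## 2. Compact logic and logical preliminaries

### 2.1. Compact logic and its semantics

An *ℓ-pregroup* is an algebra $\mathbf A=(A,\wedge,\vee,\cdot,{}^\ell,{}^r,1)$ such that $(A,\wedge,\vee)$ is a lattice, $(A,\cdot,1)$ is a monoid, multiplication is order-preserving, and
$$x^\ell x\le 1\le xx^\ell,\qquad xx^r\le 1\le x^rx .$$
Distributivity of the lattice is not assumed. The ℓ-groups are the ℓ-pregroups satisfying $x^\ell=x^r$, and we denote their variety by $\mathcal{LG}$.

A *word* is a finite, possibly empty, product of variables and their iterated inverses. The following facts are standard; see [9, 11].

**Lemma 2.1.** *The following hold in every ℓ-pregroup.*

1. $xy\le z\iff y\le x^rz\iff x\le zy^\ell$.
2. $xx^rx=x$ *and* $x^rxx^r=x^r$.
3. *The maps ${}^\ell$ and ${}^r$ are mutually inverse, reverse the order and products, and fix $1$.*
4. *Multiplication distributes over binary joins and meets.*

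*Consequently, every term is equivalent to a lattice combination of words.*

Thus ℓ-pregroups are term-equivalent to the residuated lattices satisfying $x\backslash y=x^ry$ and $y/x=yx^\ell$. We write **CL** for the corresponding axiomatic extension of the full Lambek calculus, formulated without the constant $0$. It is compact bilinear logic [2] with additive connectives.

The axiomatic extensions of **CL** correspond to the varieties $\mathcal V$ of ℓ-pregroups [11]. Here $\Gamma\vdash_{\mathcal V}\varphi$ means that every valuation in a member of $\mathcal V$ making all formulas of $\Gamma$ at least $1$ makes $\varphi$ at least $1$. The formula $\varphi\backslash\psi$ expresses the inequality $\varphi\le\psi$, so we use formulas, inequalities, and equations interchangeably.

### 2.2. Interpolation and Beth definability

Let $\bar x,\bar y,\bar z$ be disjoint tuples of variables. We attribute each of the following properties both to $\vdash_{\mathcal V}$ and to $\mathcal V$.

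- *Craig interpolation:* whenever $\mathcal V\models\varphi(\bar x,\bar y)\le\psi(\bar y,\bar z)$, there is a term $\delta(\bar y)$ with $\mathcal V\models\varphi\le\delta\le\psi$.
- *Deductive interpolation:* whenever $\Gamma(\bar x,\bar y)\vdash_{\mathcal V}\psi(\bar y,\bar z)$, there is a set $\Delta(\bar y)$ with $\Gamma\vdash_{\mathcal V}\Delta$ and $\Delta\vdash_{\mathcal V}\psi$.
- *Projective Beth definability:* whenever $\Gamma(\bar x,\bar y,z)\cup\Gamma(\bar x',\bar y,z')\vdash_{\mathcal V}z\approx z'$, with $\bar x',z'$ fresh, there is a term $\delta(\bar y)$ with $\Gamma\vdash_{\mathcal V}z\approx\delta$.

The variety $\mathcal V$ has the *amalgamation property* if any two embeddings $\mathbf A\to\mathbf B$ and $\mathbf A\to\mathbf C$ in $\mathcal V$ can be completed to a commuting square of embeddings in $\mathcal V$.

## 3. The structure of ℓ-pregroups

### 3.1. Distributivity

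To split an element $z\le x\vee y$ into a part below $x$ and a part below $y$, it suffices to split $1$ into two suitable elements below $1$. This reduction is familiar from prelinear residuated lattices [1]. The natural candidates are $w^rx$ and $w^ry$, where $w=x\vee y$. In an ℓ-group their join is $1$, but in an ℓ-pregroup it is only an idempotent above $1$. The following lemma shows that the excess can be cut off.

**Lemma 3.1.** *Let $u,v$ be elements of an ℓ-pregroup and put $p=u\vee v$. If $1\le p$, $pu=u$, and $pv=v$, then $(1\wedge u)\vee(1\wedge v)=1$.*

*Proof.* Put $a=1\wedge u$, $b=1\wedge v$, and $e=a\vee b$. Clearly $e\le1$.

We first show that $e^r\le p$. Since $1\le p$, we have $p^\ell\le 1$ and hence $p^\ell u\le u$. Also $p^\ell u\le p^\ell p\le1$. Therefore $p^\ell u\le a$, and likewise $p^\ell v\le b$. Taking joins,
$$p^\ell\le p^\ell p=p^\ell u\vee p^\ell v\le e .$$
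Applying ${}^r$ gives $e^r\le p$.

Now put $c=e^re$. Then $1\le c$, so $c^r\le1$. We have both
$$e^r a\,c^r\le pu=u\qquad\text{and}\qquad e^ra\,c^r\le e^re\,c^r=cc^r\le1 .$$
Thus $e^rac^r\le a$, and likewise $e^rbc^r\le b$. Taking joins gives $cc^r=e^r(a\vee b)c^r\le e$. Multiplying on the right by $c$ and using Lemma 2.1(2) twice, we obtain
$$1\le c=cc^rc\le ec=ee^re=e. \qquad\square$$

**Theorem 3.2.** *The lattice reduct of every ℓ-pregroup is distributive.*

*Proof.* Let $x,y,t$ be elements of an ℓ-pregroup. Put $w=x\vee y$, $u=w^rx$, and $v=w^ry$. Then $p=u\vee v=w^rw\ge1$. Moreover $pu=w^rww^rx=w^rx=u$, and likewise $pv=v$.

Let $z=t\wedge w$. By Lemma 3.1,
$$z=z(1\wedge u)\vee z(1\wedge v).$$
Now $z(1\wedge u)\le z\le t$ and $z(1\wedge u)\le wu=ww^rx\le x$. Hence $z(1\wedge u)\le t\wedge x$, and likewise $z(1\wedge v)\le t\wedge y$. Therefore $t\wedge(x\vee y)\le(t\wedge x)\vee(t\wedge y)$. $\square$

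### 3.2. Representation on chains

For a chain $\Omega$, let $\mathbf F(\Omega)$ consist of the order-preserving self-maps of $\Omega$ that have iterated left and right adjoints of all orders. It is an ℓ-pregroup under composition and the pointwise order, with
$$f^r(\omega)=\max\{\xi:f(\xi)\le\omega\},\qquad f^\ell(\omega)=\min\{\xi:\omega\le f(\xi)\}.$$

A chain is *integral* if every point $\omega$ has an upper cover $\omega+1$ and a lower cover $\omega-1$. Such a chain is a disjoint union of convex copies of $\mathbb Z$, its *components*. We write $s$ for its successor map.

In an integral chain, $\omega\le f(\xi)$ holds iff $f(\xi)\le\omega-1$ fails. Hence
$$f^\ell=sf^rs^{-1},\qquad\text{and so}\qquad f^{\ell\ell}=sfs^{-1}. \tag{1}$$
In particular, $\mathbf F(\mathbb Z)$ consists of all order-preserving maps that are unbounded in both directions.

**Theorem 3.3** (Galatos and Gallardo [7]). *Every distributive ℓ-pregroup embeds into $\mathbf F(\Omega)$ for some integral chain $\Omega$. The variety of distributive ℓ-pregroups is generated by $\mathbf F(\mathbb Z)$ and has a decidable equational theory.*

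Combining this with Theorem 3.2 gives the following.

**Corollary 3.4.** *Every ℓ-pregroup embeds into $\mathbf F(\Omega)$ for some integral chain $\Omega$. The theorems of* **CL** *are exactly the formulas valid in $\mathbf F(\mathbb Z)$, and they form a decidable set.*

We may therefore compute pointwise in an arbitrary variety of ℓ-pregroups.

### 3.3. Defining the successor

For a subset $X$ of an integral chain $\Omega$, define $u_X(\omega)=\omega+1$ if $\omega\in X$, and $u_X(\omega)=\omega$ otherwise. Then $u_X\in\mathbf F(\Omega)$. The map $u_X^r$ lowers the points of $X$ by one, the map $u_X^\ell$ lowers the points of $X+1$ by one, and each fixes all other points. Direct computation gives
$$u_X^{\ell\ell}=u_{X+1},\quad u_X^{rr}=u_{X-1},\quad u_X\vee u_Y=u_{X\cup Y},\quad 1\vee u_Y^\ell u_X=u_{X\setminus Y}. \tag{2}$$

Consider the terms
$$\sigma(x)=1\vee(x^rx)^{\ell\ell\ell}\,x^rx,\qquad \sigma_m(x)=\bigvee_{j=0}^{m}\sigma(x)^{\ell^{2j}},$$
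where $\ell^{2j}$ denotes $2j$ applications of ${}^\ell$. Related computations for periodic ℓ-pregroups appear in [12].

**Lemma 3.5.** *Let $\Omega$ be integral and $f\in\mathbf F(\Omega)$. Let $X$ be the set of least elements of those fibers of $f$ that have more than one point. Then $X$ contains no two consecutive points, $\sigma(f)=u_X$, and $\sigma_m(f)=u_W$, where $W=\bigcup_{j=0}^m(X+j)$. In particular, $1\le\sigma_m(f)\le s$.*

*Proof.* Put $c=f^rf$. The fiber containing $\omega$ is the interval $[c^\ell(\omega),c(\omega)]$. By (1),
$$c^{\ell\ell\ell}c(\omega)=c^\ell\big(c(\omega)-1\big)+1 .$$
If the fiber is a singleton, this value is at most $\omega$. Otherwise it equals $c^\ell(\omega)+1$, which exceeds $\omega$ exactly when $\omega=c^\ell(\omega)$. Thus $\sigma(f)=u_X$.

If $\omega\in X$, then $\omega+1$ lies in the same fiber and so is not in $X$. The formula for $\sigma_m$ follows from (2). $\square$

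**Proposition 3.6.** *Let $\mathcal V$ be a variety of ℓ-pregroups with $\mathcal V\not\subseteq\mathcal{LG}$. Then there are a subalgebra $\mathbf B\in\mathcal V$ of $\mathbf F(\mathbb Z)$, an element $g\in B$, and $m\in\mathbb N$ such that $\sigma_m(g)=s$.*

*Proof.* Choose $\mathbf A\in\mathcal V$ that is not an ℓ-group, and regard it as a subalgebra of $\mathbf F(\Omega)$ with $\Omega$ integral. Some $f\in A$ is not invertible. If both $f$ and $f^r$ were injective, Lemma 2.1(2) would give $f^rf=1=ff^r$. So we may assume that $f$ is not injective, and then $\sigma(f)=u_X$ with $X\neq\emptyset$.

The maps $h$ satisfying $s^{-n}\le h\le s^n$ for some $n$ form a subalgebra of $\mathbf F(\Omega)$ containing $u_X$. They preserve each component, and restriction to a component is a homomorphism into $\mathbf F(\mathbb Z)$. Restrict to a component that meets $X$, and keep the name $X$ for the part of $X$ in it. Then $\mathcal V$ contains the subalgebra $\mathbf B_X$ of $\mathbf F(\mathbb Z)$ generated by $u_X$, where $X\subseteq\mathbb Z$ is nonempty and contains no two consecutive integers. For such a set, Lemma 3.5 gives $\sigma(u_X)=u_X$.

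If for some $m$ every interval of $m+1$ integers meets $X$, then $\sigma_m(u_X)=s$ and we are done. Suppose instead that $X$ misses arbitrarily long intervals. We show that $\mathbf B_{2\mathbb Z}\in\mathcal V$. This suffices, because $\sigma_1(u_{2\mathbb Z})=s$.

By (2), the sets $W$ with $u_W\in B_X$ are closed under translations, unions, and differences. Fix $N\ge1$. Some point of $X$ has $4N$ consecutive non-members immediately on one side. Hence one of the sets
$$X\setminus\bigcup_{j=1}^{4N}(X+j),\qquad X\setminus\bigcup_{j=1}^{4N}(X-j)$$
is nonempty, and its distinct points are more than $4N$ apart. Let $Y$ be a translate of this set containing $0$, and put $W_N=\bigcup_{|j|\le N}(Y+2j)$. Then $u_{W_N}\in B_X$, and $W_N$ agrees with $2\mathbb Z$ on $[-2N,2N]$.

Every iterated inverse of $u_W$ has the form $u_{W+j}$ or $u_{W+j}^r$. By Lemma 2.1, for a fixed unary term $\tau$ and a fixed integer $i$, the value $\tau(u_W)(i)$ therefore depends only on the part of $W$ in a fixed bounded interval. Thus $\tau(u_{2\mathbb Z})(i)=\tau(u_{W_N})(i)$ for all large $N$.

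Since $\mathbf B_{2\mathbb Z}$ is one-generated, any equation failing in it has a unary substitution instance that fails at $u_{2\mathbb Z}$. This instance also fails at some $u_{W_N}$, and hence in $\mathbf B_X$. So $\mathbf B_{2\mathbb Z}\in\mathcal V$. $\square$

## 4. Interpolation

We begin with the negative results. Both adapt the familiar obstruction in abelian and Łukasiewicz logic, where an interpolant would have to be a proper fraction of a variable (cf. [19]). We then show that this obstruction disappears for the variety of all ℓ-groups.

### 4.1. Failure of interpolation and definability outside ℓ-groups

**Theorem 4.1.** *A variety $\mathcal V\not\subseteq\mathcal{LG}$ of ℓ-pregroups lacks Craig interpolation, deductive interpolation, the amalgamation property, and projective Beth definability.*

*Proof.* Take $\mathbf B,g,m$ from Proposition 3.6. The subalgebra of $\mathbf B$ generated by $s$ is a copy of the ℓ-group $\mathbb Z$. The subalgebra generated by $s^2$ consists of the even powers of $s$.

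By Corollary 3.4, we may verify quasi-equations in the algebras $\mathbf F(\Omega)$ with $\Omega$ integral. For all $f,h\in\mathbf F(\Omega)$ and $\omega\in\Omega$,
$$h(\omega)\le\omega+1\ \Longrightarrow\ (f\wedge f^\ell h)(\omega)\le\omega. \tag{3}$$
Indeed, either $f(\omega)\le\omega$, or else $h(\omega)\le f(\omega)$ and so $f^\ell h(\omega)\le\omega$.

*Craig interpolation.* Every ℓ-pregroup satisfies
$$\sigma_m(x)\wedge\sigma_m(x)^\ell y\ \le\ 1\vee\sigma_m(z)^\ell y .$$
To see this, evaluate at $\omega$. If $y(\omega)\le\omega+1$, the left side is at most $\omega$ by (3), and the right side is at least $\omega$. If $y(\omega)\ge\omega+2$, Lemma 3.5 shows that the left side is at most $\omega+1$ and the right side is at least $y(\omega)-1\geq\omega+1$.

In $\mathbf B$, take $x=z=g$ and $y=s^2$. Both sides then equal $s$. An interpolant would satisfy $\delta(s^2)=s$, which is impossible.

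*Deductive interpolation.* By Lemma 3.5 and (3), every ℓ-pregroup satisfies
$$y\le\sigma_m(x)\ \Longrightarrow\ z\wedge z^\ell y\le1. \tag{4}$$
Suppose $\Delta(y)$ interpolates this consequence in $\mathcal V$. The premise holds in $\mathbf B$ for $x=g$ and $y=s$, so $\Delta(s)$ holds. The assignment $s\mapsto s^2$ defines an embedding of the subalgebra generated by $s$ into $\mathbf B$, so $\Delta(s^2)$ holds as well. The conclusion of (4), with $y=s^2$ and $z=s$, now gives $s\le1$, a contradiction.

*Amalgamation.* Embed the subalgebra generated by $s$ into $\mathbf B$ in two ways, by inclusion and by $s\mapsto s^2$. An amalgam would provide embeddings $h_1,h_2$ of $\mathbf B$ into one ℓ-pregroup with $h_1(s)=h_2(s^2)$. Apply (4) with $x=h_1(g)$, $y=h_1(s)$, and $z=h_2(s)$. This gives $h_2(s)\le1$, again a contradiction.

*Projective Beth definability.* Let $\Gamma(x,y,z)$ consist of the equations $z\approx\sigma_m(x)$ and $y\approx z^2$. If $\Gamma$ holds in $\mathbf F(\Omega)$, then $z=u_W$ for some $W$ by Lemma 3.5. Necessarily $W=\{\omega:y(\omega)>\omega\}$, so $y$ determines $z$. However, $\Gamma(g,s^2,s)$ holds in $\mathbf B$, and $s$ is not the value of any term at $s^2$. $\square$

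### 4.2. Failure of Craig interpolation for proper varieties of ℓ-groups

We use two theorems of Holland. Every ℓ-group embeds into the ℓ-group of automorphisms of a chain [13]. Every proper subvariety of $\mathcal{LG}$ consists of normal-valued ℓ-groups, that is, it satisfies $ab\le b^2a^2$ for all $a,b\ge1$ [14].

**Theorem 4.2.** *Every nontrivial proper subvariety of $\mathcal{LG}$ lacks Craig interpolation.*

*Proof.* Write $p=x\vee1$ and $q=z\vee1$. We claim that normal-valued ℓ-groups satisfy
$$p\wedge p^{-3}y\ \le\ q\vee q^{-1}y. \tag{5}$$
Suppose that (5) fails at a point $\omega$ of a representing chain, and let $\xi$ be the value of the left side at $\omega$. Then
$$\omega\le q\omega<\xi\le p\omega\qquad\text{and}\qquad p^3\xi\le y\omega<q\xi .$$
Put $d=p^{-1}q\vee1$. Then $d\omega=\omega$ and $q\le pd$, and normal-valuedness gives $dp\le p^2d^2$. Hence
$$q\xi\le qp\omega\le pdp\,\omega\le p^3d^2\omega=p^3\omega\le p^3\xi<q\xi,$$
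a contradiction.

Every nontrivial variety of ℓ-groups contains $\mathbb Z$, which we now write additively. For $x=1$, $y=4$, and $z=2$, the two sides of (5) equal $1$ and $2$. Every unary term evaluated at $4$ is a multiple of $4$, so there is no interpolant. $\square$

### 4.3. Craig interpolation for ℓ-groups and for ℓ-pregroups with successor

The Craig counterexample in Theorem 4.1 arises because the successor of a point can be pinned down using private variables, although no term in the common variables names it. We therefore add a constant for it. Let $\mathcal S$ be the variety generated by the algebras $(\mathbf F(\Omega),s)$ with $\Omega$ integral. Taking $0=s^{-1}$ presents $\mathcal S$ in the usual language of the full Lambek calculus.

We treat $\mathcal{LG}$ and $\mathcal S$ together. A *model* is a chain $\Omega$ with a base point $\omega$ and an interpretation of the variables, as follows.

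- In the *group case*, the variables are automorphisms of $\Omega$.
- In the *successor case*, $\Omega$ is integral and the variables are members of $\mathbf F(\Omega)$. Words may now also contain $s$ and $s^{-1}$.

An inequality is valid in $\mathcal{LG}$, respectively $\mathcal S$, iff it holds at the base point of every model. For $\mathcal{LG}$ this is Holland's embedding theorem, and for $\mathcal S$ it is the definition.

Fix a tuple $\bar y$ of variables and two models $(\Omega_1,\omega_1)$ and $(\Omega_2,\omega_2)$ on disjoint chains. For $\xi\in\Omega_1$ and $\eta\in\Omega_2$, define
$$\xi\mathrel R\eta\iff \xi\le g\omega_1\text{ and }g\omega_2\le\eta\text{ for some word }g\text{ in }\bar y .$$
The following are immediate.

- (R1) If $\xi'\le\xi$, $\xi\mathrel R\eta$, and $\eta\le\eta'$, then $\xi'\mathrel R\eta'$.
- (R2) If $\xi\mathrel R\eta$, then $h\xi\mathrel R h\eta$ for every word $h$ in $\bar y$.
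- (R3) $\omega_1\mathrel R\omega_2$.

**Lemma 4.3.** *There is a chain $\Omega$ that is the union of possibly overlapping copies of $\Omega_1$ and $\Omega_2$ and has the following properties.*

1. *For $\xi\in\Omega_1$ and $\eta\in\Omega_2$, we have $\xi\le\eta$ iff $\xi\mathrel R\eta$.*
2. *The two interpretations of each $y$ in $\bar y$ are restrictions of one order-preserving map on $\Omega$. In the group case this map is an automorphism.*
3. *In the successor case, $\Omega$ is integral and its successor map extends those of $\Omega_1$ and $\Omega_2$.*

*Proof.* Extend the two strict orders to a relation $\lhd$ on the disjoint union by setting $\xi\lhd\eta$ if $\xi\mathrel R\eta$, and $\eta\lhd\xi$ otherwise. By (R1) there are no cycles of length three, so $\lhd$ is a strict total order. In the group case, (R2) applied to $y$ and $y^{-1}$ shows that $y$ is an automorphism of this order, and we are done.

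In the successor case, (R2) shows that $\xi\mathrel R\eta$ iff $(\xi+1)\mathrel R(\eta+1)$. Call $\xi$ and $\eta$ *linked* if $\xi\lhd\eta\lhd\xi+1$. Then also $\eta-1\lhd\xi$, so no point of either chain lies strictly between $\xi$ and $\eta$. The linked pairs are thus disjoint two-element intervals. Let $\Omega$ be the chain obtained by collapsing each of them to a point. Both chains embed into $\Omega$, and
$$\xi\le\eta\iff\xi\mathrel R\eta,\qqu\xi<\eta\iff(\xi+1)\mathrel R\eta. \tag{6}$$
This gives (1).

By (6), $\xi<\eta$ implies $\xi+1\le\eta$, and $\xi<\eta+1$ implies $\xi\le\eta$. So the covers of each $\Omega_i$ remain covers in $\Omega$, which gives (3).

For (2), property (R2) shows that $\xi\le\eta$ implies $y\xi\le y\eta$. It remains to show that $\eta\le\xi$ implies $y\eta\le y\xi$. Suppose that $y\xi<y\eta$. Then $(y\xi+1)\mathrel R y\eta$, so $y^\ell(y\xi+1)\mathrel R y^\ell y\eta$ by (R2). Since $\xi+1\le y^\ell(y\xi+1)$ and $y^\ell y\eta\le\eta$, property (R1) gives $(\xi+1)\mathrel R\eta$. That is, $\xi<\eta$, as required. $\square$

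**Lemma 4.4.** *If $\varphi(\bar x,\bar y)\le\psi(\bar y,\bar z)$ is valid, then $\varphi(\omega_1)\mathrel R\psi(\omega_2)$. Here $\varphi$ is evaluated in the first model and $\psi$ in the second.*

*Proof.* We transfer both evaluations to a single model, using finite diagrams as in [15, 7]. Write $\varphi$ and $\psi$ as lattice combinations of words, and let $\Omega$ be given by Lemma 4.3.

In the group case, the values of these words at $\omega_1$ and $\omega_2$, respectively, are determined by finitely many facts $v(a)=b$, where $v$ is a variable and $a,b$ are points of $\Omega$.

In the successor case, equation (1) lets us rewrite the words as products of $v$, $v^r$, and $s^{\pm1}$. Moreover, $v^r(b)=a$ holds iff $v(a)\le b<v(a+1)$. So the values are determined by finitely many facts $v(a)=b$ and $a+1=b$, together with the order of the points involved.

Let $E\subseteq\Omega$ be a finite set containing $\omega_1$, $\omega_2$, and all these points. For each variable, the recorded facts define an order-preserving partial map on $E$, which is injective in the group case. For a variable in $\bar x$ or $\bar z$, this holds because all its facts come from one model. For a variable in $\bar y$, it follows from Lemma 4.3(2).

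In the group case, identify $E$ with a subchain of $\mathbb Q$ and extend the partial maps to automorphisms of $\mathbb Q$. In the successor case, identify $E$ with an interval of $\mathbb Z$. This preserves the facts $a+1=b$ by Lemma 4.3(3), and the partial maps extend to members of $\mathbf F(\mathbb Z)$.

In the resulting model, $\varphi(\omega_1)$ and $\psi(\omega_2)$ keep their values, and $\omega_1\le\omega_2$ by (R3). The inequality is valid and $\psi$ denotes an order-preserving map, so
$$\varphi(\omega_1)\le\psi(\omega_1)\le\psi(\omega_2).$$
Hence $\varphi(\omega_1)\le\psi(\omega_2)$ in $\Omega$, and Lemma 4.3(1) finishes the proof. $\square$

**Theorem 4.5.** *The varieties $\mathcal{LG}$ and $\mathcal S$ have Craig interpolation.*

*Proof.* In each case the models form an elementary class. Its language has the order, the base point, and function symbols for the iterated inverses of the variables, together with $s^{\pm1}$ in the successor case. An inequality between two terms at the base point is a first-order sentence.

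Let $\varphi(\bar x,\bar y)\le\psi(\bar y,\bar z)$ be valid. For a model $M$, let $G_M$ be the set of words $g$ in $\bar y$ such that $\varphi\le g$ holds at the base point of $M$. By Lemma 4.4, every model satisfies $g\le\psi$ at its base point for some $g\in G_M$. By compactness, finitely many members of $G_M$ suffice for all models. Let $\delta_M$ be their meet. Then $\delta_M\le\psi$ is valid, and $\varphi\le\delta_M$ holds at the base point of $M$.

Thus every model satisfies one of the inequalities $\varphi\le\delta_M$ at its base point. By compactness again, finitely many of the $\delta_M$ suffice. Their join is an interpolant. $\square$

### 4.4. Consequences for the corresponding logics

Theorem 4.5 also applies to noncommutative Łukasiewicz logic, whose models are the pseudo MV-algebras. For an ℓ-group $\mathbf G$ with strong unit $u$, the interval $[1,u]$ carries a pseudo MV-algebra $\Gamma(\mathbf G,u)$. Its operations are given by ℓ-group terms with parameter $u$. Dvurečenskij [3] proved that $\Gamma$ is an equivalence between the category of unital ℓ-groups and that of pseudo MV-algebras.

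**Corollary 4.6.** *The variety of pseudo MV-algebras has Craig interpolation.*

*Proof.* Let $\varphi(\bar x,\bar y)\le\psi(\bar y,\bar z)$ be valid. In the free ℓ-group on $\bar x,\bar y,\bar z$ and a new variable $w$, put $u=w\vee1$. Let $\theta$ be the idempotent endomorphism with $\theta(w)=u$ and $\theta(v)=(v\vee1)\wedge u$ for every other variable $v$.

Evaluating $\varphi$ and $\psi$ in $[1,u]$ at the elements $\theta(v)$ gives elements $\varphi'\le\psi'$ fixed by $\theta$. Theorem 4.5 yields an interpolant $\delta(\bar y,w)$. Then $\varphi'\le\theta(\delta)\le\psi'$, so $\theta(\delta)$ lies in $\Gamma(\mathbf H,u)$, where $\mathbf H$ is the ℓ-subgroup generated by $u$ and $\theta(\bar y)$.

By the equivalence, the inclusion into $\Gamma(\mathbf H,u)$ of the subalgebra generated by $\theta(\bar y)$ is induced by a unital ℓ-group homomorphism into $\mathbf H$. Its image contains the generators of $\mathbf H$, so it is onto. Truncating preimages to the unit interval shows that the inclusion is onto as well. Thus $\theta(\delta)$ is the value at $\theta(\bar y)$ of a pseudo MV-term $\chi(\bar y)$.

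Every valuation in a pseudo MV-algebra is a homomorphic image of the valuation $v\mapsto\theta(v)$. Hence $\varphi\le\chi\le\psi$ is valid. $\square$

We now collect our conclusions about compact logic.

**Theorem 4.7.**

1. *Exactly two axiomatic extensions of* **CL** *have Craig interpolation: the inconsistent logic and the logic of all ℓ-groups.*
2. *If an axiomatic extension of* **CL** *has deductive interpolation or projective Beth definability, then all of its models are ℓ-groups.*
3. *The logic of $\mathcal S$ is a conservative expansion of* **CL** *by one constant, and it has Craig interpolation.*

*Proof.* The inconsistent logic has Craig interpolation trivially, so (1) follows from Theorems 4.1, 4.2, and 4.5. Item (2) is part of Theorem 4.1.

For (3), the reducts of members of $\mathcal S$ are ℓ-pregroups, and by Corollary 3.4 every ℓ-pregroup embeds into such a reduct. The two consequence relations therefore agree on formulas not containing $s$. Craig interpolation is given by Theorem 4.5. $\square$
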